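# Optimal Quotas for Sortition under Self-Selection Bias

Claude

*Autonomous unpublished manuscript*

## Abstract

A sortition panel is drawn from those invited citizens who volunteer, and volunteers do not resemble the population. Flanigan, Gölz, Gupta, and Procaccia showed that each of $n$ citizens can nevertheless receive one of $k$ seats with probability $(1-o(1))\,k/n$, provided that an oversampling factor $\alpha$ tends to infinity. The slack in their quotas grows with the panel. We give a polynomial-time algorithm that uses the same information, works for every $\alpha>1$, and has slack independent of $k$ and $n$. With $|F|$ features, $m$ feature-value pairs, and fairness tolerance $\varepsilon$, every pair is within
$$O\Big(\sqrt{|F|}+\frac{\sqrt m+\log(1/\varepsilon)}{\alpha-1}\Big)$$
seats of its proportional share. A lower bound with binary features matches this in all parameters simultaneously.

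## 1 Introduction

How many invitations does it take to assemble a citizens' panel that is both fair and representative? Organizers send letters to random residents, collect a pool of volunteers, and choose the panel from this pool. They would like every resident to have the same chance of serving. They also promise that each demographic group will receive close to its proportional number of seats.

Flanigan, Gölz, Gupta, and Procaccia [12] showed that these goals are asymptotically compatible. Suppose that $r$ letters are sent, that every recipient volunteers with probability at least $q^*$, and let $\alpha=q^*r/k$. They assume that the features are fixed, that every group deserves at least one seat, and that $\alpha\to\infty$. Their algorithm then selects each agent with probability at least $(1-o(1))\,k/n$, and a group that deserves $s$ seats receives
$$s\pm\big(\alpha^{-.49}\,s+|F|\big).$$

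The term $|F|$ comes from rounding, and the recent proof of the Beck–Fiala conjecture [13, 14] reduces it to $O(\sqrt{|F|})$. The other term arises before any rounding takes place. If all agents are equally likely to volunteer, the algorithm of [12] weights all pool members equally. A group comprising half of a large population then fluctuates by order $\sqrt{k/\alpha}$ seats. Constant slack would therefore require a number of letters quadratic in $k$.

### 1.1 Our Techniques and Results

We determine the optimal slack, and show that a linear number of letters suffices to make it constant. For every $\alpha>1$ and $\varepsilon\in(0,1)$, and with no assumption on group sizes, our algorithm has three properties.

- *End-to-End Fairness:* Every agent is selected with probability between $(1-\varepsilon-\varepsilon_0)\,k/n$ and $k/n$. Here $\varepsilon_0\le e^{-k(\alpha-1)^2/(2\alpha)}$ accounts for a shortage of volunteers, and cannot be avoided in general.
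- *Deterministic Quota Satisfaction:* On every returned panel, every group is within $O\big(\sqrt{|F|}+(\sqrt m+\log(1/\varepsilon))/(\alpha-1)\big)$ seats of its share.
- *Computational Efficiency:* The algorithm runs in polynomial time. Of the population's features, it knows only the size of each group.

Section 4 shows that, in the worst case, no algorithm improves this slack by more than a constant factor, even with unlimited time and complete knowledge of the population.

To cancel the fluctuations of the pool, we must reweight its members. The difficulty is that this may systematically disadvantage some combination of features, and the algorithm does not know how features are combined in the population. We split a sample of the pool into two halves, reveal one half an agent at a time, and respond by moving weight within the other half. Each response is a linear function of the new agent's centered feature vector, and this function is fixed before the agent is seen. Every weight is thus a martingale, so the reweighting is exactly unbiased for every individual.

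The response is a ridge regression that adapts to the current state. It gives priority to groups whose error is large, and it spares agents whose weight has already moved far. Two potential functions, linked through a Schatten norm, show that these demands can be met together without logarithmic losses.

### 1.2 Related Work

Our work touches on *social choice*, *discrepancy theory*, and *survey statistics*. In social choice, the closest work is [12], whose model and two-part architecture we keep. Later selection algorithms [2, 3, 11] take the pool and quotas as given and optimize the lottery within the pool. We know of no earlier improvement to the end-to-end guarantee, apart from substituting better rounding.

In discrepancy theory, thinning is known to improve random samples from the uniform distribution on a cube [10] and from symmetric distributions [22]. For general set systems, Smirnov and Vershynin [23] replace about a $\delta$ fraction of a random $k$-set and obtain, in our notation, error $O(\sqrt{|F|}\,(\delta^{-1}\log(n/k)+\log k))$. Their procedure sees the whole population and may insert agents who were never sampled, neither of which is possible here. Our potential for the error is the regularized maximum used by Pesenti and Vladu [20]. Freezing variables near their bounds goes back to random-walk algorithms such as that of Lovett and Meka [18].

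In statistics, adjusting weights to match known totals is called calibration [9], and ridge versions are classical [4]. Sample splitting was used by Mickey [19] to make regression estimators unbiased. Ridge regression also underlies the Gram–Schmidt walk design [15]. Our task requires weights that are unbiased, bounded, and optimally balanced at once.

## 2 Model

**Agents.** We use the model of [12]. The population $N$ has $n$ agents, and each feature $f\in F$ assigns a value $f(i)$ to each agent $i$. There are $m$ feature-value pairs $(f,v)$, and $n_{f,v}$ agents have $f(i)=v$. A *panel* is a set of exactly $k$ agents. It has *slack* $\Delta$ if
$$\Big|\,|\{i\in \mathit{Panel}: f(i)=v\}|-k\,n_{f,v}/n\,\Big|\le\Delta\qquad\text{for all }f,v.$$

**Panel Selection Process.** First, a uniformly random set of $r$ agents is invited. Second, each invited agent $i$ independently joins the *pool* with probability $q_i>0$. Third, a sampling algorithm returns a panel contained in the pool, or fails. Let
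$$q^*=\min_i q_i,\qquad \alpha=q^*r/k,\qquad \varepsilon_0=\mathbb P[\mathrm{Bin}(r,q^*)<k].$$
The algorithm knows $n,r,k,q^*$, the numbers $n_{f,v}$, and the features and $q_i$ of the pool members. Running time counts arithmetic operations on real numbers. Throughout, $C$ denotes an absolute constant that may change between occurrences.

## 3 Sampling Algorithm

Part I of the algorithm assigns marginal selection probabilities to pool members, and Part II rounds them to a panel. The algorithm fails if this panel violates the quotas.

**Theorem 1.** *Let $\alpha>1$ and $\varepsilon\in(0,1)$. There is a sampling algorithm, running in time polynomial in $r$, $m$, and $\log(1/\varepsilon)$, such that*
$$(1-\varepsilon-\varepsilon_0)\,\frac kn\le \mathbb P[i\in \mathit{Panel}]\le\frac kn\qquad\text{for all }i\in N,\tag{1}$$
*and every returned panel has slack*
$$\Delta=C\Big(\sqrt{|F|}+\frac{\sqrt m+\ln(1/\varepsilon)}{\alpha-1}\Big).$$

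In the regime of [12], with fixed features and $\alpha\to\infty$, we may take $\varepsilon=e^{-\alpha}$. The slack is then $O(\sqrt{|F|})$, and the probabilities are at least $(1-e^{-\Omega(\alpha)})\,k/n$. All proofs for this section are in Appendix B.

### 3.1 Algorithm Part I: Assignment of Marginals

Let $d=\max\{m,\lceil\ln^2(60/\varepsilon)\rceil\}$. Let $x_i\in\{0,1\}^d$ be the indicator vector of agent $i$'s feature-value pairs, padded with zeros. The population mean $\mu$ of these vectors is known to the algorithm.

**Thinning the Pool.** Keep each pool member $i$ independently with probability $q^*/q_i$. The number of survivors is $\mathrm{Bin}(r,q^*)$. Given this number, they form a uniformly random subset of $N$.

If $k<8\alpha\sqrt d/(\alpha-1)^2$, we simply draw the panel uniformly from the survivors. Otherwise, set
$$h=\lfloor k(1+\alpha)/4\rfloor,\qquad \delta=\min\{1,\,2h/k-1\},$$
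and draw $2h$ survivors in random order. In both cases, the algorithm fails if there are too few survivors.

Call the sample $S$ and its two halves $A$ and $B$. We will compute corrections $z_j\in[-\delta,\delta]$ and use the marginals
$$\pi_j=\frac{k}{2h}(1+z_j),\qquad j\in S.$$

**Correcting the Weights.** We describe the run that computes $z_j$ for $j\in B$. A second run, with the halves exchanged, treats $A$.

Write $A=(a_1,\dots,a_h)$. Let $\mu_t$ be the mean of $x_i$ over the $n_t=n-h-t+1$ agents outside $B\cup\{a_1,\dots,a_{t-1}\}$. It can be computed from $\mu$. Put
$$\xi_t=\frac{(n-h)(n-2h)}{n\,(n_t-1)}\,(x_{a_t}-\mu_t).$$
For a small absolute constant $\kappa$, fixed in Appendix B.3, let $b=\delta/3$, $\tau=\kappa b^2$, and $\lambda=4d^{1/6}/b$. Define
$$\bar\omega(w)=\max\{(1-|w|)_+^4,\ d^{-1/2}\}.$$
Start with $z=0$ and an error vector $W=0\in\mathbb R^d$. For $t=1,\dots,h$, do the following.

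1. Set $\omega_j=\bar\omega(z_j/b)$ if $|z_j|<2b$, and $\omega_j=0$ otherwise. Let $\bar x$ be the $\omega$-weighted mean of $(x_j)_{j\in B}$, or $\mu$ if all weights vanish. Put $u_j=x_j-\bar x$.
2. Let $\zeta>\|W\|_\infty$ be such that the $2d$ numbers $\rho_{c,\pm}=(\lambda/(\zeta\mp W_c))^3$ sum to one. Put $\rho_c=\rho_{c,+}+\rho_{c,-}$. Choose $p\in\mathbb R^d$ with $\sum_cp_c\le1$ and $p_c\ge\frac14\max\{\rho_c,1/d\}$.
3. Set $\Lambda=(\tau\operatorname{diag}p)^{-1}$ and $G=\Lambda+\sum_{j\in B}\omega_ju_ju_j^\top$.
4. Reveal $a_t$, and update
$$z_j\leftarrow z_j-\omega_j\,u_j^\top G^{-1}\xi_t,\qquad W\leftarrow W+\Lambda G^{-1}\xi_t.$$

Step 2 needs no exact root. Since $\lambda\le\zeta-\|W\|_\infty\le\lambda(2d)^{1/3}$, bisection finds $\zeta'\in[\zeta,\zeta+\lambda/4]$ in $O(\log d)$ steps. The resulting weights satisfy $\rho_c/2\le\rho'_c\le\rho_c$, and we take $p_c=\rho'_c/2+1/(2d)$.

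**Definition of Good Halves.** The half $B$ can offset the fluctuations of $A$ only if it varies in roughly the same directions as the population. With $\bar x_B$ the mean over $B$, let
$$\Sigma=\frac hn\sum_{i\in N}(x_i-\mu)(x_i-\mu)^\top,\qquad \Sigma_B=\sum_{j\in B}(x_j-\bar x_B)(x_j-\bar x_B)^\top.$$
For a symmetric $d\times d$ matrix $X$ with positive part $X_+$, define
$$\mathcal N(X)=\max\big\{d^{-1/2}\|X_+\|_{\rm op},\ d^{-2/3}\|X_+\|_{3/2}\big\},\qquad \mathcal N^*(X)=\sup_D\mathcal N(D^{1/2}XD^{1/2}).$$
Here $\|\cdot\|_{3/2}$ is the Schatten norm, and $D$ ranges over nonnegative diagonal matrices of trace at most one. We call $B$ *good* if $\mathcal N^*(\Sigma-270\,\Sigma_B)\le K_0$, for a large absolute constant $K_0$. This condition is used only in the analysis.

In the next two lemmas, $S$ is a uniformly random sequence of $2h$ distinct agents, $2\le h<n/2$, and $0<\delta\le1$.

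**Lemma 2.** *For every agent $i$, $\ \mathbb P[B\text{ is good}\mid i\in S]\ge1-e^{-\sqrt d}$.*

**Lemma 3.** *The corrections computed by the two runs have the following properties.*

*(a) Always, $|z_j|\le\delta$ for all $j\in S$, and $\sum_{j\in S}z_j=0$.*

*(b) For every agent $i$, $\ \mathbb E[z_i\mid i\in S]=0$.*

*(c) For every agent $i$, conditioned on $i\in S$, with probability at least $1-26e^{-\sqrt d}$,*
$$\Big\|\sum_{j\in S}(1+z_j)(x_j-\mu)\Big\|_\infty\le C\sqrt d/\delta.$$

### 3.2 Algorithm Part II: Rounding of Marginals

This part combines known results. We use the algorithm of Guo, Fang, and Lu [14] within the bitwise rounding of Lovász, Spencer, and Vesztergombi [17]. The panel size is preserved by pairing variables, as in [1].

**Lemma 4.** *Given $\pi\in[0,1]^S$ with sum $k$, one can sample in polynomial time a panel with marginals $\pi$ that always satisfies $\|\sum_{j\in \mathit{Panel}}x_j-\sum_{j\in S}\pi_jx_j\|_\infty\le C\sqrt{|F|}$.*

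When there are few features, one may instead use the rounding of [12], whose error is $|F|$.

Theorem 1 follows from Lemmas 3 and 4. If features have very many values, other parameters in Part I make the dependence on $m$ logarithmic.

**Proposition 5.** *Theorem 1 also holds with $\Delta=C\sqrt{|F|}\,\big(1+\frac{\ln(2m/\varepsilon)}{\alpha-1}\big)$.*

## 4 Optimality of the Quotas

Each term in Theorem 1 reflects a different obstacle. Seats are indivisible, many small groups can be slightly short of volunteers, and a single group can be very short of them. Appendix C makes this precise.

**Theorem 6.** *There is an absolute constant $c>0$ with the following property. Let $m\ge2$, $\alpha>1$, and $0<\varepsilon\le1/100$. For all sufficiently large $k$, there is an instance with this $\alpha$ and at most $m/2$ features, all binary, on which every algorithm satisfying (1) needs slack at least*
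$$c\Big(\sqrt m+\frac{\sqrt m+\ln(1/\varepsilon)}{\alpha-1}\Big).$$

Since $|F|\le m$, Theorems 1 and 6 determine the optimal slack as a function of $m$, $\alpha$, and $\varepsilon$, up to a constant factor. When features have a bounded number of values, the same holds with $|F|$ in place of $m$.

## 5 Discussion

Once $\alpha$ exceeds one by a constant, the randomness of the pool costs no more, up to constants, than the indivisibility of seats does in the worst case. This remains true for fairness tolerances as small as $e^{-\sqrt m}$.

We have not determined the optimal slack as a joint function of $|F|$ and $m$ when $m\gg|F|$. Proposition 5 comes within a factor $O(\log(m/\varepsilon))$ of it. Whether $\sqrt m$ in Theorem 1 can be replaced by $\sqrt{|F|}+\log m$ remains open.

## Broader Impact

Our constants are large, so the bounds should not be used directly to set quotas for real assemblies. The guarantees also assume that the $q_i$ are known. Overestimating them for some group would lower that group's chances at the thinning step.

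# Appendix

## A Notation Glossary

| Symbol | Meaning |
|---|---|
| $m,\ d$ | Number of feature-value pairs, before and after padding |
| $S=A\cup B$ | Sample of $2h$ survivors and its halves |
| $\Sigma,\ \Sigma_B$ | Scaled population covariance, scatter matrix of $B$ |
| $z_j,\ \delta$ | Weight corrections and their permitted size |
| $W$ | Error accumulated in one run |
| $\Lambda,\ G$ | Ridge matrix and regularized Gram matrix |
| $\mathbb E_{t-1}$ | Expectation given $B,a_1,\dots,a_{t-1}$ |

## B Supplementary Material for Section 3

### B.1 Discussion of Theorem Preconditions

An agent with $q_i=q^*$ reaches the pool with probability $\alpha k/n$, so the threshold $\alpha=1$ cannot be lowered. If all $q_i$ equal $q^*$, the pool has fewer than $k$ members with probability $\varepsilon_0$. The selection probabilities then sum to at most $(1-\varepsilon_0)k$, so $\varepsilon_0$ cannot be removed from (1). The estimate of $\varepsilon_0$ in Section 1.1 is the Chernoff bound.

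For constant $\alpha$, a small group may be absent from the pool with constant probability, as observed in [12]. This is compatible with our quotas whenever the group deserves at most $\Delta$ seats.

### B.2 Proof of Lemma 2

Each norm of $X_+$ in the definition of $\mathcal N$ is the maximum of $\operatorname{tr}(YX)$ over $Y\succeq0$ in the dual unit ball. Hence $\mathcal N$ and $\mathcal N^*$ are convex, positively homogeneous, and monotone in the semidefinite order. Also, $\mathcal N(JXJ^\top)\le\mathcal N(X)$ when $\|J\|_{\rm op}\le1$. Finally, $\mathcal N(I)=1$, and
$$\operatorname{tr}(X)/d\le\mathcal N(X)\le\operatorname{tr}(X)/\sqrt d\qquad\text{for }X\succeq0.$$

We use two standard inequalities. The first is the matrix Chernoff bound [24]. For independent $d\times d$ matrices with $0\preceq X_l\preceq I$,
$$\mathbb E\operatorname{tr}\exp\sum_l\big(\tfrac12\mathbb EX_l-X_l\big)\le d.\tag{2}$$
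The second is Bousquet's inequality [7]. Let $y_1,\dots,y_T$ be i.i.d. on a finite set. Let $Z=\sup_g\sum_l(\mathbb Eg-g(y_l))$, over a class of $[0,1]$-valued functions with $T\,\mathbb Eg\le R$. Then
$$\mathbb P\big[Z>\mathbb EZ+\sqrt{2t(R+2\mathbb EZ)}+t/3\big]\le e^{-t}.\tag{3}$$

We first treat independent samples.

**Lemma 7.** *Let $y_1,\dots,y_T\in[-1,1]^d$ be i.i.d. with finite support. Put $V=\sum_ly_ly_l^\top$ and $\bar V=\mathbb EV$. For every $t\ge1$, with probability at least $1-4e^{-t}$,*
$$\mathcal N^*(\bar V-90V)\le C(1+t/\sqrt d).$$

*Proof.* **The Schatten norm.** We use localization, as in [5]. Fix $j\in\{1,\dots,d\}$ and let $s=\lceil\sqrt{jd}\,\rceil$. Round each $D$ up to the diagonal matrix $D'$ with entries $(1+\lfloor sD_{cc}\rfloor)/s$. There are at most $\binom{d+s}{s}\le(2ed/s)^s$ such matrices, each of trace at most $2d/s$.

Fix one $D'$. Let $\mathcal Y$ consist of the matrices $0\preceq Y\preceq D'$ of rank at most $j$ that satisfy $y^\top Yy\le1$ on $[-1,1]^d$. Let $\beta_1\ge\beta_2\ge\dots$ be the eigenvalues of the positive part of $\frac s{2d}D'^{1/2}(\bar V/2-V)D'^{1/2}$. Jensen's inequality and (2) give
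$$\exp\Big(\mathbb E\,\frac1j\sum_{a\le j}\beta_a\Big)\le\frac1j\,\mathbb E\sum_{a\le j}e^{\beta_a}\le1+\frac dj.$$
Thus $Z_0=\sup_{Y\in\mathcal Y}\operatorname{tr}(Y(\bar V/2-V))$, which is at most $\frac{2d}s\sum_{a\le j}\beta_a$, satisfies $\mathbb EZ_0\le2\sqrt{jd}\,\ln(1+d/j)$.

Put $t'=t+\ln d+s\ln(2ed/s)$ and
$$R=C\big(\sqrt{jd}\,\ln(2ed/j)+t\big),$$
with $C$ so large that $\mathbb EZ_0$ and $t'$ are at most $R/100$. Let $Z$ be the supremum of $\operatorname{tr}(Y(\bar V-V))$ over those $Y\in\mathcal Y$ with $\operatorname{tr}(Y\bar V)\le R$. Since $Z\le R/2+Z_0$, inequality (3) gives $Z\le3R/4$ except with probability $e^{-t'}$.

On this event, any $Y\in\mathcal Y$ with $\operatorname{tr}(Y\bar V)>R$ satisfies $\operatorname{tr}(YV)\ge\operatorname{tr}(Y\bar V)/4$, as we see by scaling it down until $\operatorname{tr}(Y\bar V)=R$. Therefore
$$\operatorname{tr}(Y(\bar V-4V))\le R\qquad\text{for all }Y\in\mathcal Y.$$
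By a union bound, this holds for all $j$ and $D'$ except with probability $e^{-t}$.

Given $D$, take $Y=D^{1/2}\Pi D^{1/2}$, where $\Pi$ projects onto the top $j$ eigenvectors of $X=D^{1/2}(\bar V-4V)D^{1/2}$. It follows that the $j$th eigenvalue of $X$ is at most
$$R/j=C\big(\sqrt{d/j}\,\ln(2ed/j)+t/j\big).$$
Since $\sum_{j\le d}(d/j)^{3/4}\ln^{3/2}(2ed/j)\le Cd$, we obtain $\|X_+\|_{3/2}\le C(d^{2/3}+t)$. Replacing $4V$ by $90V$ cannot increase this norm.

**The operator norm.** Since $\|D^{1/2}w\|_1\le\|w\|_2$, it suffices to show that, except with probability $3e^{-t}$,
$$\theta^\top(\bar V-90V)\theta\le C(\sqrt d+t)\qquad\text{whenever }\|\theta\|_1\le1.\tag{4}$$

Let $M=4(d+t)$. Call $y$ *heavy* if $y^\top\bar V^{-1}y>1/M$, where the inverse is taken on the range of $\bar V$. Let $\bar V_H$ be the contribution of heavy vectors to $\bar V$. Apply (2) to the matrices $M\bar V^{-1/2}y_ly_l^\top\bar V^{-1/2}\mathbf 1\{y_l\text{ is not heavy}\}$. As $t+\ln d\le M/4$, except with probability $e^{-t}$ we have $\frac12(\bar V-\bar V_H)-V\preceq\frac14\bar V$, that is,
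$$\bar V\preceq4V+2\bar V_H.\tag{5}$$

Let $\hat\nu(E)$ count the heavy sample vectors in a set $E$, and let $\nu=\mathbb E\hat\nu$. By Markov's inequality, $\nu$ has total mass at most $dM\le M^2/4$. By a Chernoff bound, $\hat\nu$ has total mass at most $M^2$ except with probability $e^{-t}$.

We now use Maurey's empirical method at several scales, as in [6, 21]. Let $\eta$ range over $2^{-1},\dots,2^{-\lceil\log_2M\rceil}$. Given $\theta$, let $\theta'$ be the average of $\lceil100\eta^{-2}\ln M\rceil$ independent vectors with mean $\theta$, each either zero or a signed coordinate vector. For each fixed $y$, Hoeffding's inequality gives
$$\mathbb P_{\theta'}\big[|\langle\theta'-\theta,y\rangle|>\eta/4\big]\le M^{-2}.$$
Over all $\theta$, the vector $\theta'$ takes at most $\exp(C\eta^{-2}\ln^2M)$ values. By the scalar case of (2) and a union bound, except with probability $e^{-t}$, all sets $E=\{y:|\langle\theta',y\rangle|>3\eta/4\}$ at all scales satisfy
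$$\nu(E)\le2\hat\nu(E)+C(t+\eta^{-2}\ln^2M).$$
Averaging over $\theta'$ and using the bounds on total mass yields
$$\nu\{|\langle\theta,y\rangle|>\eta\}\le2\hat\nu\{|\langle\theta,y\rangle|>\eta/2\}+C(t+\eta^{-2}\ln^2M).$$
Multiply this by $4\eta^2$ and sum over $\eta$. For $|a|\le1$,
$$a^2\le M^{-2}+\sum_\eta4\eta^2\mathbf 1\{|a|>\eta\},\qquad \sum_\eta4\eta^2\mathbf 1\{|a|>\eta/2\}\le\tfrac{64}3a^2.$$
Hence $\theta^\top\bar V_H\theta\le43\,\theta^\top V\theta+C(t+\ln^3M)$. Together with (5) and $\ln^3M\le C(\sqrt d+t)$, this proves (4). ∎

*Proof of Lemma 2.* We adapt Hoeffding's comparison of sampling with and without replacement [16]. Let $T=\lfloor h/2\rfloor$. Draw $2T$ independent uniform agents, pair them, and let $y_l$ be the difference of the two feature vectors in pair $l$. Extend the set of drawn agents uniformly to a set $B$ of size $h$. Then $B$ is uniform.

Given $B$, a pair consisting of distinct agents is uniform among such pairs in $B$. Therefore
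$$\bar V=\tfrac{2T}h\Sigma\succeq\tfrac23\Sigma,\qquad \mathbb E[V\mid B]\preceq\tfrac{2T}{h-1}\Sigma_B\preceq2\Sigma_B,$$
and so $\frac23(\Sigma-270\Sigma_B)\preceq\mathbb E[\bar V-90V\mid B]$.

Integrating the tail bound of Lemma 7 gives
$$\mathbb E\exp\big(c\sqrt d\,\mathcal N^*(\bar V-90V)\big)\le Ce^{\sqrt d}$$
for an absolute $c>0$. By monotonicity and Jensen's inequality, the same bound holds for $\frac23(\Sigma-270\Sigma_B)$. Markov's inequality now gives $\mathcal N^*(\Sigma-270\Sigma_B)\le K_0-270$ except with probability $e^{-\sqrt d}$, if $K_0$ is large enough.

It remains to condition on $i\in S$. Under this conditioning, $B$ is a mixture of a uniform set containing $i$ and a uniform set avoiding $i$. Either can be obtained from an unconditioned $B$ by exchanging at most one agent. Removing an agent subtracts from $\Sigma_B$ a matrix $yy^\top$ with $y\in[-1,1]^d$, and adding an agent can only increase it. The exchange therefore raises $\mathcal N^*(\Sigma-270\Sigma_B)$ by at most $270$. ∎

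### B.3 Proof of Lemma 3

Fix $K=24\cdot270+K_0$ and $\kappa=1/(20K)$.

#### B.3.1 Invariants of a Run

Clearly $\mathbb E_{t-1}\xi_t=0$. The scalar factor in $\xi_t$ lies in $[0,1]$, so $\xi_t\in[-1,1]^d$. The conditional covariance of $x_{a_t}$ is at most $\frac n{hn_t}\Sigma$. Bounding the square of the scalar factor by the factor itself gives
$$\mathbb E_{t-1}\xi_t\xi_t^\top\preceq\gamma_t\Sigma,\qquad \gamma_t=\frac{(n-h)(n-2h)}{h\,n_t(n_t-1)},\qquad\sum_{t=1}^h\gamma_t=1,\tag{6}$$
where the sum telescopes.

Let $s_A=\sum_{j\in A}(x_j-\mu)$, and define $s_B$ likewise. Since $\mu_{t+1}=\mu_t-(x_{a_t}-\mu_t)/(n_t-1)$, the martingale $\mathbb E_ts_A$ has increments $\frac{n-2h}{n_t-1}(x_{a_t}-\mu_t)$. It starts at $-\frac h{n-h}s_B$. Thus
$$\sum_t\xi_t=(1-h/n)\,s_A+(h/n)\,s_B.\tag{7}$$

Within a step, write $\tilde y=G^{-1/2}y$. From $G\succeq\Lambda$ and $\sum_cp_c\le1$, we get
$$\|\tilde u_j\|_2^2\le\tau,\qquad\|\tilde\xi_t\|_2^2\le\tau,\qquad\sum_j\omega_j\tilde u_j\tilde u_j^\top\preceq I.\tag{8}$$
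A step therefore changes $z_j$ by at most $\omega_j\tau\le\omega_jb/8$. Since $z_j$ stops moving once $|z_j|\ge2b$, we always have $|z_j|\le3b=\delta$. Since $\sum_j\omega_ju_j=0$, the sum of the $z_j$ stays zero. This proves (a).

Given $B$, each $z_j$ with $j\in B$ is a martingale starting at zero, because $\omega_j$, $u_j$, and $G$ are fixed before $a_t$ is revealed. The same holds in the other run, which proves (b).

A step changes $\sum_jz_jx_j$ by $-(G-\Lambda)G^{-1}\xi_t$. At the end of the run, then, $W=\sum_t\xi_t+\sum_{j\in B}z_jx_j$. By (7) and (a), the final error vectors of the two runs add up to $\sum_{j\in S}(1+z_j)(x_j-\mu)$. For (c), it thus suffices to show that one run ends with $\|W\|_\infty\le C\sqrt d/\delta$, except with conditional probability $13e^{-\sqrt d}$.

#### B.3.2 Two Auxiliary Lemmas

The first lemma is a martingale tail bound that survives conditioning on an agent.

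**Lemma 8.** *Fix $B$. Suppose that an adapted process satisfies $X_t-X_{t-1}\le Y_t+Z_t$, where $|Y_t|\le\frac12$, $0\le Z_t\le\frac12$, $\mathbb E_{t-1}Y_t=0$, and $\mathbb E_{t-1}[Y_t^2+Z_t]\le\gamma_tR$. Then, for every agent $i$ and every $L>0$,*
$$\mathbb P[X_h\ge X_0+2R+L\mid B,\ i\in S]\le6e^{-L}.$$

*Proof.* Using $e^a\le1+a+a^2$ for $a\le1$, we get $e^{Y_t+Z_t}\le1+Y_t+2(Y_t^2+Z_t)$. Hence $M_t=\exp(X_t-X_0-2R\sum_{s\le t}\gamma_s)$ is a supermartingale with $M_0=1$ and $M_t\le eM_{t-1}$. By Markov's inequality, it suffices to show that the conditional mean of $M_h$ is at most $6$.

This is immediate if $i\in B$. Otherwise we are conditioning on $i\in A$, an event of probability $h/(n-h)$. If this probability is at least $1/2$, the conditional mean is at most $2$. If not, then $n_t\ge(n-h)/2$, and
$$\mathbb E[M_h\mathbf 1\{i\in A\}]\le\sum_t\mathbb E[M_t\mathbf 1\{a_t=i\}]\le\sum_t\frac{e\,\mathbb EM_{t-1}}{n_t}\le2e\,\frac h{n-h}.\qquad∎$$

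Next, define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''=1/\bar\omega$. This even function has four properties.

- **(P1)** $\bar\omega\,\psi'^2\le2\psi$. To see this, integrate $(\psi'^2)'=2\psi'\psi''$ and use that $\psi''$ is nondecreasing on $[0,\infty)$.
- **(P2)** If $|w|\ge2$, then $\psi(w)\ge\sqrt d/2$. Indeed, $\psi''=\sqrt d$ on $[1,2]$.
- **(P3)** If $\bar\omega(w)\le1/16$, then $\bar\omega(w)^{-1/2}\le12\psi(w)$. Indeed, put $s=\bar\omega(w)^{1/4}\le1/2$. Then $|w|\ge1-s$, and $\psi''(a)=(1-a)^{-4}$ on $[0,1-s]$. So $\psi(w)\ge(s^{-2}-3+2s)/6\ge s^{-2}/12$.
- **(P4)** If $|a|\le\bar\omega(w)/8$, then $\psi(w+a)\le\psi(w)+\psi'(w)a+a^2/\bar\omega(w)$. Indeed, $\bar\omega^{1/4}$ is 1-Lipschitz, so $\bar\omega\ge(7/8)^4\bar\omega(w)\ge\bar\omega(w)/2$ between $w$ and $w+a$.

We measure how far the weights have moved by the potential
$$\Psi=\tau\sum_{j\in B}\psi(z_j/b).$$

**Lemma 9.** *If $B$ is good and $\Psi\le d$ at the start of a step, then $Q=G^{-1/2}\Sigma G^{-1/2}$ satisfies $\mathcal N(Q)\le K$.*

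*Proof.* Let $D=\operatorname{diag}p$ and $H=\sum_j\tilde u_j\tilde u_j^\top$. The matrix $G^{-1/2}D^{-1/2}$ is a contraction, and $\Sigma_B\preceq\sum_ju_ju_j^\top$. Since $B$ is good, $\mathcal N(Q)\le K_0+270\,\mathcal N(H)$. We show $\mathcal N(H)\le24$ by splitting $H$ into three parts.

By (8), the terms with $\omega_j>1/16$ sum to at most $16I$, and contribute at most $16$.

By (8) and (P2), the terms with $\omega_j=0$ have total trace at most $2\Psi/\sqrt d\le2\sqrt d$. They contribute at most $2$.

The remaining terms have $d^{-1/2}\le\omega_j\le1/16$. By (8), their sum $H'$ has operator norm at most $\sqrt d$. Let $Y\succeq0$ satisfy $\operatorname{tr}Y^3\le1$. Summing over these terms only, Jensen's and Hölder's inequalities give
$$\operatorname{tr}(YH')\le\sum_j\|\tilde u_j\|_2^{4/3}(\tilde u_j^\top Y^3\tilde u_j)^{1/3}\le\Big(\sum_j\omega_j^{-1/2}\|\tilde u_j\|_2^2\Big)^{2/3}\Big(\sum_j\omega_j\tilde u_j^\top Y^3\tilde u_j\Big)^{1/3}.$$
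By (P3) and (8), this is at most $(12d)^{2/3}$. Hence $\mathcal N(H')\le12^{2/3}<6$. ∎

#### B.3.3 Bounding the Error

Fix a good $B$. For the analysis, stop the run as soon as $\Psi>d$, and take all later increments to be zero. In a step before stopping, define
$$\hat z_j=-\sqrt{\omega_j}\,\langle\tilde u_j,\tilde\xi_t\rangle,\qquad\hat W=\Lambda^{1/2}G^{-1/2}\tilde\xi_t.$$
The step adds $\sqrt{\omega_j}\,\hat z_j$ to $z_j$, and it adds $\dot W=\Lambda^{1/2}\hat W$ to $W$.

Both $\hat z$ and $\hat W$ are images of $\tilde\xi_t$ under linear contractions fixed before the step. So each has conditional mean zero and squared length at most $\tau$. By (6) and Lemma 9, the conditional covariance $\Gamma$ of either vector satisfies
$$\|\Gamma\|_{\rm op}\le\gamma_tK\sqrt d,\qquad\|\Gamma\|_{3/2}\le\gamma_tKd^{2/3},\qquad\operatorname{tr}\Gamma\le\gamma_tKd.\tag{9}$$

**The run is unlikely to be stopped.** By (P4), a step increases $\Psi$ by at most
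$$\langle g,\hat z\rangle+\kappa\|\hat z\|_2^2,\qquad\text{where } g_j=(\tau/b)\sqrt{\omega_j}\,\psi'(z_j/b).$$
By (P1), $\|g\|_2^2\le2\kappa\Psi\le2\kappa d$. Apply Lemma 8 to $X=2\Psi/\sqrt d$, with $Y_t=2\langle g,\hat z\rangle/\sqrt d$ and $Z_t=2\kappa\|\hat z\|_2^2/\sqrt d$. We have $|Y_t|\le\sqrt{8\kappa\tau}\le\frac12$ and $Z_t\le2\kappa\tau\le\frac12$. By (9),
$$\mathbb E_{t-1}[Y_t^2+Z_t]\le10\kappa K\gamma_t\sqrt d=\gamma_t\sqrt d/2.$$
Taking $L=\sqrt d$, we find that the final value of $\Psi$ is below $d$, except with conditional probability $6e^{-\sqrt d}$. In that case the run is never stopped.

**The error stays small.** Consider the potential
$$\Phi(W)=\min_{\zeta>\|W\|_\infty}\Big(\zeta+\frac{\lambda^3}2\sum_{c,\pm}(\zeta\mp W_c)^{-2}\Big).$$
Its minimizer is the $\zeta$ of Step 2. Also, $\Phi(W)\ge\|W\|_\infty$, and $\Phi(0)=\frac32\lambda(2d)^{1/3}\le8\sqrt d/b$.

Since $p_c\dot W_c^2=\hat W_c^2/\tau\le1$ and $p_c\ge\frac14\rho_c^{2/3}d^{-1/3}$, for both signs we have
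$$|\dot W_c|\le2d^{1/6}\rho_c^{-1/3}\le\frac{2d^{1/6}}\lambda(\zeta\mp W_c)\le\frac12(\zeta\mp W_c).$$
We may therefore keep $\zeta$ fixed and use $(1-a)^{-2}\le1+2a+8a^2$ for $|a|\le\frac12$. This gives
$$\Phi(W+\dot W)-\Phi(W)\le\sum_c(\rho_{c,+}-\rho_{c,-})\dot W_c+\frac4\lambda\sum_c\rho_c^{4/3}\dot W_c^2.$$
Because $p_c\ge\rho_c/4$, the increment of $X=b\,\Phi/2$ is at most $Y_t+Z_t$, where
$$Y_t=\langle g',\hat W\rangle,\qquad g'_c=\frac{b\,(\rho_{c,+}-\rho_{c,-})}{2\sqrt{\tau p_c}},\qquad Z_t=\frac2{\kappa d^{1/6}}\sum_c\rho_c^{1/3}\hat W_c^2.$$
Here $\|g'\|_2^2\le1/\kappa$, so $|Y_t|\le b\le\frac12$. Likewise $Z_t\le2b^2\le\frac12$. The matrix $\operatorname{diag}(\rho_c^{1/3})$ has Schatten 3-norm one. Hölder's inequality and (9) thus give
$$\mathbb E_{t-1}[Y_t^2+Z_t]\le3\gamma_tK\sqrt d/\kappa.$$
By Lemma 8, except with conditional probability $6e^{-\sqrt d}$, the stopped run ends with
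$$\|W\|_\infty\le\frac2b\Big(5+\frac{6K}\kappa\Big)\sqrt d\le\frac{C\sqrt d}\delta.$$
These two failure probabilities and that of Lemma 2 add up to $13e^{-\sqrt d}$. This proves (c). ∎

### B.4 Proof of Lemma 4

We use the following theorem of Guo, Fang, and Lu [14]. Given vectors of Euclidean norm at most one, a deterministic polynomial-time algorithm finds signs for which their signed sum has $\ell_\infty$ norm at most $8272$.

Let $J=\lceil\log_2|S|\rceil$. Let $\Pi_j$ be the partial sums of $\pi$, and let $U$ be uniform on $[0,1)$. Replace $\pi_j$ by
$$2^{-J}\big(\lfloor2^J\Pi_j+U\rfloor-\lfloor2^J\Pi_{j-1}+U\rfloor\big).$$
This rounds each entry to an adjacent multiple of $2^{-J}$, preserving its expectation and the total. It changes each coordinate of $\sum_j\pi_jx_j$ by at most one.

For $s=J,\dots,1$, consider the entries that are odd multiples of $2^{-s}$. There is an even number of them, since the total is an integer. Pair them, and apply the theorem to the vectors $(x_j-x_{j'})/\sqrt{2|F|}$ of the pairs. Multiply all signs by one fair random sign. Within each pair, move $2^{-s}$ from one entry to the other as the sign prescribes.

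This step preserves expectations and the total, and leaves all entries as multiples of $2^{-s+1}$ in $[0,1]$. The final vector is the indicator of a panel, and the total error is at most $1+8272\sqrt{2|F|}$. ∎

### B.5 Proof of Theorem 1

The algorithm checks the quotas, so only (1) needs proof. Note that $e^{-\sqrt d}\le\varepsilon/60$ and $\sqrt d\le C(\sqrt m+\ln(1/\varepsilon))$.

**Case $k<8\alpha\sqrt d/(\alpha-1)^2$.** With probability $1-\varepsilon_0$ there are at least $k$ survivors, and the panel drawn is then a uniform $k$-subset of $N$. If $\alpha>2$, then $k<16\sqrt d/(\alpha-1)$, so every panel meets the quotas.

Suppose that $\alpha\le2$. Conditioning on $i$ being drawn amounts to exchanging at most one member. Apply Hoeffding's inequality for sampling without replacement and a union bound, using $\ln(2m)\le\sqrt d$. Except with conditional probability $e^{-\sqrt d}$, the slack is at most
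$$1+(k\sqrt d)^{1/2}\le1+4\sqrt d/(\alpha-1).$$
For either range of $\alpha$, (1) follows.

**Case $k\ge8\alpha\sqrt d/(\alpha-1)^2$.** Now $k(\alpha-1)\ge8$, which gives $h\ge2$ and $2h/k-1\ge(\alpha-1)/4$. Also, $2h\le k(1+\alpha)/2<\alpha k\le n$. By the Chernoff bound, there are at least $2h$ survivors except with probability $e^{-k(\alpha-1)^2/(8\alpha)}\le e^{-\sqrt d}$. Given this event, $S$ is uniform.

By Lemma 3(a), the $\pi_j$ lie in $[0,1]$ and sum to $k$. On the event $\mathcal E$ of Lemma 3(c),
$$\Big\|\sum_j\pi_jx_j-k\mu\Big\|_\infty\le\frac{k}{2h}\cdot\frac{C\sqrt d}\delta\le\frac{4C\sqrt d}{\alpha-1},$$
because $(2h/k)\,\delta\ge2h/k-1$. By Lemma 4, the rounded panel then meets the quotas.

Using Lemma 3(b) and $0\le1+z_i\le2$, we conclude that
$$\mathbb P[i\in \mathit{Panel}]\ge(1-e^{-\sqrt d})\,\frac kn\,\mathbb E[(1+z_i)\mathbf 1_{\mathcal E}\mid i\in S]\ge(1-e^{-\sqrt d})(1-52e^{-\sqrt d})\frac kn\ge(1-\varepsilon)\frac kn.$$
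Lemma 3(b) also gives the upper bound $k/n$. ∎

### B.6 Proof of Proposition 5

Take $d=m$ and $L=\ln(Cm/\varepsilon)$ with $C$ large. We prove Lemma 3 with error $C\sqrt{|F|}\,L/\delta$ and failure probability $O(me^{-L})$. The argument of Appendix B.5 then applies, with $L$ in place of $\sqrt d$ in the case distinction.

Run the algorithm with
$$\tau=\delta^2/(2500L),\qquad\Lambda=(2|F|/\tau)I,\qquad\omega_j=\mathbf 1\{|z_j|\le\delta/2\}.$$
Any two convex combinations of the $x_i$ have squared distance at most $2|F|$. So (8) still holds, and (a) and (b) follow as before.

Apply (2) to the matrices $y_ly_l^\top/(2|F|)$ in the coupling of Appendix B.2. Since $\operatorname{tr}\exp$ is convex and monotone, $\Sigma\preceq6\Sigma_B+6|F|L\,I$ except with probability $me^{-L}$. Exchanging one agent adds at most $12|F|\,I$ to this bound. Thus, even given $i\in S$, we may assume that $\Sigma\preceq6G_0$, where $G_0=\Lambda+\Sigma_B$.

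Stop the analysis once more than $1/\tau$ agents have $\omega_j=0$. Until then, $\sum_ju_ju_j^\top\preceq G$, because each $u_ju_j^\top\preceq\tau\Lambda$. Moreover,
$$\sum_ju_ju_j^\top=\Sigma_B+h(\bar x_B-\bar x)(\bar x_B-\bar x)^\top.$$
It follows that $G_0\preceq2G$, that $Q\preceq12I$, and that
$$u_j^\top G^{-1}u_j\le\ell_j:=\min\big\{\tau,\ 4(x_j-\bar x_B)^\top G_0^{-1}(x_j-\bar x_B)+2/h\big\}.$$
These numbers depend only on $B$, and $\sum_j\ell_j\le4m+2$.

Apply Lemma 8 to $X=\pm\sqrt{L/\ell_j}\,z_j$, with $Z_t=0$ and $R=12L$. Its increments are at most $\sqrt{L\tau}\le\frac12$ in absolute value. The threshold $|z_j|=\delta/2$ corresponds to $25L\sqrt{\tau/\ell_j}$. So $\omega_j$ becomes zero with conditional probability at most
$$12\exp\big(-L\sqrt{\tau/\ell_j}\big)\le12e^{-L}\ell_j/\tau.$$
By Markov's inequality, the analysis is stopped with probability $O(me^{-L})$.

Finally, apply Lemma 8 in the same way to $\pm\sqrt{L\tau/(2|F|)}\,W_c$ for each $c$. Except with probability $12me^{-L}$, this gives $\|W\|_\infty\le25\sqrt{2|F|L/\tau}\le C\sqrt{|F|}\,L/\delta$. ∎

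## C Supplementary Material for Section 4

*Proof of Theorem 6.* **The instances.** We build on the Hadamard lower bound for discrepancy (see [8]). Let $g\le m/2$ be a power of two, and let $H$ be a $g\times g$ Hadamard matrix whose first row is all ones. Let $s\ge1$ be a multiple of $1/2$, let $k\ge2gs$, and let $n$ be a large multiple of $2k$.

The population contains $g$ *types* of $sn/k$ agents each. Feature $f\in\{1,\dots,g\}$ has value $1$ on type $j$ if $H_{fj}=1$. It has value $0$ on all other agents, including those of no type. Set $r=n$ and $q_i=\alpha k/n$. As $n\to\infty$, the numbers of pool members of the $g$ types converge to independent Poisson variables with mean $\alpha s$.

Suppose that a panel with slack $\Delta$ gives $s+w_j$ seats to type $j$. Then $|\sum_j(1+H_{fj})w_j|\le2\Delta$ for every $f$. The first row gives $|\sum_jw_j|\le\Delta$, so $\|Hw\|_\infty\le3\Delta$. By orthogonality,
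$$\|w\|_2\le3\Delta.\tag{10}$$

Summing (1) over all agents shows that the algorithm fails with probability at most $\varepsilon+\varepsilon_0$. Also, $\varepsilon_0\to0$ as $k\to\infty$, uniformly in $n$. So if an event has probability greater than $\varepsilon$ in the Poisson limit, then for large $k$ and $n$ the algorithm must sometimes return a panel on that event. It suffices to obtain each of the three terms on some instance.

**The term $\sqrt m$.** Take $g>m/4$ and $s=3/2$. Then $|w_j|\ge1/2$ for every $j$, and (10) gives $\Delta\ge\sqrt g/6$.

**Small $\alpha$.** Let $\beta=\alpha-1$ and $s_0=\lceil\beta^{-2}\rceil$. As $\beta\to0$, the probability $\mathbb P[\mathrm{Poi}(\alpha s_0)\le s_0-1/\beta]$ tends to the probability that a standard normal variable is at most $-2$. This limit exceeds $0.022$. So the probability is at least $0.02$ whenever $\beta\le\beta_0$, for an absolute constant $\beta_0>0$. Assume that $\beta\le\beta_0$.

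Take $g>m/4$ and $s=s_0$. The expected fraction of types with at most $s-1/\beta$ pool members is at least $0.02$. This fraction is therefore at least $0.01$ with probability at least $1/99>\varepsilon$. By (10), $\Delta\ge\sqrt g/(30\beta)$.

Next take $g=1$ and $s=Js_0$, where $J=\lfloor\log_{100}(1/\varepsilon)\rfloor\ge1$. A Poisson variable with mean $\alpha s$ is a sum of $J$ independent ones with mean $\alpha s_0$. It is thus at most $s-J/\beta$ with probability at least $0.02^J\ge2\varepsilon$. Hence $\Delta\ge J/\beta$.

**Large $\alpha$.** If $\beta>\beta_0$, then $\sqrt m/\beta\le C\sqrt m$, so only the last term remains. Let $s=\lfloor\ln(1/\varepsilon)/(2\alpha)\rfloor$. If $s=0$, then $\ln(1/\varepsilon)/\beta$ is bounded by a constant, and the first bound suffices.

Otherwise take $g=1$. The type is absent from the pool with limiting probability $e^{-\alpha s}\ge\sqrt\varepsilon>\varepsilon$. Hence
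$$\Delta\ge s\ge\frac{\ln(1/\varepsilon)}{4\alpha}\ge\frac{\beta_0}{4(1+\beta_0)}\cdot\frac{\ln(1/\varepsilon)}{\alpha-1}.\qquad∎$$
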